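\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\obst}{\mathcal{O}}
\newcommand{\Cc}{C^\infty_{\rm comp}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\title[Instability of quasi-resonances via almost orthogonality]
{A short proof that Helmholtz quasi-resonances are unstable
under single-signed perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spence, Wunsch, and Zou proved that, when the coefficient of the Helmholtz
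equation is perturbed by $z\psi$ with $\psi$ single-signed and positive on a
suitable set, the outgoing solution operator has polynomially many poles in $z$
and is polynomially bounded in the frequency for most real $z$.
We give a short proof of their theorems, for both smooth and discontinuous
coefficients, and lower all the exponents.

The proof uses no complex scaling, determinants, or maximum principle.
Instead, quasimodes belonging to separated values of $z$ are shown to be almost
orthogonal, and they are then counted by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Let $d\geq1$. Throughout, $n\in L^\infty(\RR^d;\RR)$ is strictly positive with
$n-1$ compactly supported, and $\psi\in L^\infty_{\rm comp}(\RR^d;\RR)$ is
single-signed: $\psi\geq0$. For $k>0$, $z\in\RR$, and
$f\in L^2_{\rm comp}(\RR^d)$, we denote by $(-k^{-2}\Delta-n-z\psi-i0)^{-1}f$
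the solution of
\[
(-k^{-2}\Delta-n-z\psi)u=f
\]
that is \emph{outgoing}, meaning that $(k^{-1}\partial_r-i)u=o(r^{-(d-1)/2})$
uniformly as $r=|x|\to\infty$.

For smooth $n$, the \emph{null bicharacteristics} are the solutions of
\begin{equation}\label{eq:flow}
\dot x=2\xi,\qquad \dot\xi=\nabla n(x),\qquad |\xi|^2=n(x).
\end{equation}
Such a curve is \emph{backward trapped} unless $|x(t)|\to\infty$ as
$t\to-\infty$. A set $S\subset\RR^d$ \emph{geometrically controls} these curves
if every backward-trapped solution of \eqref{eq:flow} has $x(t)\in S$ for some
$t<0$.

\begin{theorem}[Smooth $n$]\label{thm:smooth}
Let $n$ and $\psi$ be smooth, and let $\{\psi>0\}$ geometrically control the
backward-trapped null bicharacteristics. For any $\rho,k_0>0$ and
$\chi\in\Cc(\RR^d)$ there are $C_1,C_2>0$ such that the following hold for every
$k\geq k_0$.

(a) The map $z\mapsto\chi(-k^{-2}\Delta-n-z\psi-i0)^{-1}\chi$ has a meromorphic
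continuation from $\RR$ to $\CC$, with at most $C_1k^d$ poles in $\{|z|<\rho\}$,
counted with multiplicity.

(b) For every $\delta>0$ and $N\geq0$ there is a set $S_k\subset(-\rho,\rho)$ of
Lebesgue measure $|S_k|\leq\delta k^{-N}$ such that
\[
\|\chi(-k^{-2}\Delta-n-z\psi-i0)^{-1}\chi\|_{L^2\to L^2}
\leq\frac{C_2}{\delta}\,k^{d+N}
\quad\text{for all }z\in(-\rho,\rho)\setminus S_k.
\]
\end{theorem}

\begin{theorem}[Discontinuous $n$]\label{thm:rough}
Let $|n-1|\leq C\psi$ almost everywhere, for some $C>0$. Then the conclusions of
Theorem \ref{thm:smooth} hold, with $k^{d+2+N}$ in place of $k^{d+N}$ in
Part (b).
\end{theorem}

Theorem \ref{thm:rough} covers penetrable obstacles: if $n=n_i$ on a bounded
measurable set $\obst$, $n=1$ elsewhere, and $\psi\geq c>0$ on $\obst$, then
$|n-1|\leq c^{-1}|n_i-1|\psi$.

\subsection{Quasi-resonances and earlier work}

Under strong trapping, the solution operator at $z=0$ grows faster than any power
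of $k$ along a sequence of frequencies, the \emph{quasi-resonances}. Lafontaine,
Spence, and Wunsch \cite{LSW} showed that a polynomial bound nevertheless holds
for most frequencies. Spence, Wunsch, and Zou \cite{SWZ} then showed that one
holds at \emph{every} frequency for most $z$. Theorems \ref{thm:smooth} and
\ref{thm:rough} imply the two main theorems of \cite{SWZ}, and the powers of $k$
compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & \cite{SWZ} & here\\ \hline
smooth $n$, Part (a) & $d+1+\epsilon$ & $d$\\
smooth $n$, Part (b) & $5(d+1)/2+N+\epsilon$ & $d+N$\\
obstacle, Part (a) & $d+2$ & $d$\\
obstacle, Part (b) & $2+5(d+3)/2+N+\epsilon$ & $d+2+N$
\end{tabular}
\end{center}
In addition, $\rho$ need not be small in Part (b) of Theorem \ref{thm:smooth},
and the obstacle need not be Lipschitz or have connected complement.

The condition $\psi\geq0$ is the single-signedness in the title and abstract of
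\cite{SWZ}. It is not repeated in the theorem statements there, but the proofs of
both parts use it. Appendix \ref{app:sign} shows that Part (b) of both theorems
is false without it, even with the exponents of \cite{SWZ}.

\subsection{The ideas behind the proofs}

The only earlier proof we know of is the one in \cite{SWZ}. It passes to a
complex-scaled operator, counts poles by applying Jensen's formula to a Fredholm
determinant, derives an exponential bound away from the poles, and improves this
to a polynomial bound by the semiclassical maximum principle of Tang and Zworski
\cite{TZ}. We replace all of these steps by two elementary facts about outgoing
solutions $u$.
\begin{enumerate}
\item The outgoing flux is a non-negative Hermitian form (Lemma \ref{lem:flux}).
\item The function $\psi^{1/2}u$ lies close to a space of dimension $O(k^d)$ that
does not depend on $z$ (Lemma \ref{lem:proj}).
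\end{enumerate}
These give Part (a) by triangularising one compact operator. For Part (b), each
real $z$ at which the solution operator is large supplies a quasimode $u$. By the
Cauchy--Schwarz inequality for the form in (1), the functions $\psi^{1/2}u$
belonging to separated values of $z$ are almost orthogonal. By (2), there is room
for only $O(k^d)$ of them. The hypotheses on where $\psi$ is positive serve only
to ensure that $\psi^{1/2}u$ is not too small compared with $u$
(Lemma \ref{lem:control}).

Several ingredients have precedents. Part (b) is a weak-$L^1$ bound in a coupling
constant. Aizenman, Elgart, Naboko, Schenker, and Stolz \cite{AENSS} obtain such
bounds for random Schr\"odinger operators from the Birman--Schwinger relation and
the vector-valued Hilbert transform; we use the former, in \S\ref{sec:poles}, but
not the latter. Almost orthogonality of quasimodes is classical for self-adjoint
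operators; see Stefanov \cite{St} for the use of quasimodes to bound the number
of resonances near the real axis. Davies and Simon \cite{DS} use Cauchy--Schwarz
for a non-negative form in a similar way to bound resolvents of contractions, and
the trace inequality \eqref{eq:count} is the standard one behind the Welch bound
\cite{We}. Finally, the smooth case of Lemma \ref{lem:control} is close to an
estimate of Royer \cite{Ro}. We prove it by Burq's defect-measure argument
\cite{Bu}, as is done for the corresponding step in \cite[\S3]{SWZ}. The
discontinuous case, treated there by a Morawetz identity on Lipschitz domains,
follows here directly from the bound on the free resolvent.

\subsection{Outline of the paper}

Section \ref{sec:outgoing} establishes (1) and (2). Parts (a) and (b) are proved
in Sections \ref{sec:poles} and \ref{sec:real}, respectively.
Appendix \ref{app:defect} states the textbook facts that we need about defect
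measures. Appendix \ref{app:sign}, on the sign condition, is not used in the
proofs.

\section{Results about outgoing solutions}\label{sec:outgoing}

Fix $\rho$, $k_0$, and $\chi$. After rescaling $z$, $\rho$, and $\delta$, we may
assume that $0\leq\psi\leq1$. Put $h:=k^{-1}\leq h_0:=k_0^{-1}$ and
\[
P_0:=-h^2\Delta-1,\qquad P:=-h^2\Delta-n,\qquad V_z:=n-1+z\psi,
\]
so that $P-z\psi=P_0-V_z$. Let $B=B(0,R)$ be an open ball containing the supports
of $n-1$, $\psi$, and $\chi$. Norms and inner products without subscripts are
those of $L^2(B)$, the latter being linear in the first argument, and source
terms in $L^2(B)$ are extended by zero. Constants $C$ and $c$ are independent of
$h\in(0,h_0]$. We write $\ang{x}:=(1+|x|^2)^{1/2}$.

\begin{theorem}[The free resolvent and uniqueness]\label{thm:standard}
(i) For $g\in L^2(B)$, the limit
$Gg:=\lim_{\varepsilon\downarrow0}(P_0-i\varepsilon)^{-1}g$ exists in
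$\ang{x}L^2(\RR^d)$. It is an outgoing $H^2_{\rm loc}$ solution of $P_0u=g$, and
\begin{equation}\label{eq:free}
\|\ang{x}^{-1}Gg\|_{L^2(\RR^d)}\leq Ch^{-1}\|g\|.
\end{equation}
The operator $G_B:g\mapsto(Gg)|_B$ is compact on $L^2(B)$ and norm-continuous in
$h>0$.

(ii) If $V\in L^\infty_{\rm comp}(\RR^d;\RR)$, then the only outgoing solution of
$(P_0-V)u=0$ is $u=0$.
\end{theorem}

\begin{proof}[References for the proof]
Part (i) is the limiting absorption principle for the free Laplacian; see
\cite[Theorem 4.1 and Appendix A]{Ag}. Part (ii) is Rellich's theorem combined
with unique continuation; see \cite[\S3.6]{DZ}, where the argument does not
depend on the parity of $d$.
\end{proof}

We work in the space
\[
\cD:=\{u\in H^2_{\rm loc}(\RR^d):\ u\text{ is outgoing and }
Pu=0\text{ outside }B\}.
\]
By Theorem \ref{thm:standard}, $\cD$ is the range of $G$, and $u=GP_0u$ for
$u\in\cD$.

\begin{lemma}[Positivity of the flux]\label{lem:flux}
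The Hermitian form
\[
\Phi(u,w):=\frac1{2i}\big(\ang{u,Pw}-\ang{Pu,w}\big)
\]
is non-negative on $\cD$. In particular, for $u\in\cD$ and $g\in L^2(B)$,
\begin{equation}\label{eq:contraction}
(P-i\psi)u=\psi^{1/2}g\quad\Longrightarrow\quad\|\psi^{1/2}u\|\leq\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=P_0u$. Since $n$ is real and $P_0$ is self-adjoint on $L^2(\RR^d)$,
\[
\Phi(u,u)=\Im\ang{u,Pu}=\Im\ang{Gf,f}
=\lim_{\varepsilon\downarrow0}\Im\ang{(P_0-i\varepsilon)^{-1}f,f}\geq0.
\]
For $u$ as in \eqref{eq:contraction}, this says that
$\|\psi^{1/2}u\|^2\leq\Im\ang{\psi^{1/2}u,g}$.
\end{proof}

Given $f\in L^2(B)$, the problem $(P-z\psi)u=f$, $u\in\cD$, is equivalent to
\begin{equation}\label{eq:LS}
u=G(f+V_zu).
\end{equation}
Its solution is unique for real $z$ by Theorem \ref{thm:standard}(ii). It is also
unique for $z=i$, because if $f=0$ then \eqref{eq:contraction} gives $\psi u=0$
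and hence $Pu=0$. By the Fredholm alternative, the problem is therefore solvable
for $z\in\RR\cup\{i\}$, with
\[
u|_B=\cR(z)f,\qquad \cR(z):=(I-G_BV_z)^{-1}G_B .
\]
The operator $\cR(z)$ is compact, and is norm-continuous in
$(h,z)\in(0,h_0]\times\RR$. The operator in Theorems \ref{thm:smooth} and
\ref{thm:rough} is $\chi\cR(z)\chi$, so it suffices to prove them for $\cR(z)$.

We use twice that, if $U$ is a ball, $\theta\in\Cc(U)$, and $u\in H^2(U)$, then
\begin{equation}\label{eq:comm}
\|[P_0,\theta]u\|_{L^2(U)}\leq Ch\big(\|u\|_{L^2(U)}+\|P_0u\|_{L^2(U)}\big).
\end{equation}
Indeed, $[P_0,\theta]=-2h\nabla\theta\cdot h\nabla-h^2(\Delta\theta)$, and
$h\nabla u$ is estimated on $\supp\theta$ by pairing $P_0u$ with $\theta_1^2u$,
where $\theta_1\in\Cc(U;\RR)$ equals one on $\supp\theta$.

\begin{lemma}[Approximation from a space of dimension $O(h^{-d})$]\label{lem:proj}
Let $\kappa:=\frac14(1+\rho)^{-1}$. There is an orthogonal projection $\Pi$ on
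$L^2(B)$, of rank $J\leq Ch^{-d}$, such that
\begin{equation}\label{eq:proj}
\|(I-\Pi)\psi^{1/2}u\|\leq\kappa\|Pu\|\quad\text{for all }u\in\cD.
\end{equation}
\end{lemma}

\begin{proof}
Take $\theta\in\Cc(\RR^d)$ equal to one on $B$. By \eqref{eq:free} and
\eqref{eq:comm},
\[
\|P_0(\theta Gg)\|_{L^2(\RR^d)}\leq C\|g\|\quad\text{for all }g\in L^2(B).
\]
Expand $\theta Gg$ in a Fourier series on a fixed cube whose interior contains
$\supp\theta$; the operator $P_0$ multiplies the mode $e^{i\omega\cdot x}$ by
$|h\omega|^2-1$. Given $K>0$, split $G_B=F+E$, where $Fg$ is the restriction to
$B$ of the part of the series with $|h\omega|^2\leq1+K$. Then $F$ has rank at
most $C_Kh^{-d}$, and $\|E\|\leq C/K$ by Parseval's identity.

Fix $K$, independent of $h$, such that $\|E\|\leq\kappa/2$ and
$\|E\|\|n-1\|_{L^\infty}\leq1/2$. Then $A:=(I-E(n-1))^{-1}$ has norm at most $2$.
For $u\in\cD$ we have, on $B$,
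\[
u=FP_0u+E\big(Pu+(n-1)u\big),\quad\text{and so}\quad u=AFP_0u+AEPu.
\]
The orthogonal projection onto the range of $\psi^{1/2}AF$ therefore satisfies
\eqref{eq:proj}.
\end{proof}

\section{Counting the poles (proof of Part (a) of Theorems
\ref{thm:smooth} and \ref{thm:rough})}\label{sec:poles}

Consider the compact operator $T:=\psi^{1/2}\cR(i)\psi^{1/2}$. If $u\in\cD$
solves $(P-i\psi)u=\psi^{1/2}g$, then $Tg=\psi^{1/2}u$ and
$Pu=\psi^{1/2}(g+iTg)$. Thus \eqref{eq:contraction} and \eqref{eq:proj} give
\begin{equation}\label{eq:T}
\|T\|\leq1\quad\text{and}\quad\|(I-\Pi)T\|\leq2\kappa.
\end{equation}

For real $z$ we have the resolvent identity
$\cR(z)=\cR(i)+(z-i)\cR(i)\psi\cR(z)$. Multiplying it by $\psi^{1/2}$ gives
$(I-(z-i)T)\psi^{1/2}\cR(z)=\psi^{1/2}\cR(i)$, and hence
\begin{equation}\label{eq:BS}
\cR(z)=\cR(i)+(z-i)\cR(i)\psi^{1/2}\big(I-(z-i)T\big)^{-1}\psi^{1/2}\cR(i)
\end{equation}
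outside the discrete set where $(z-i)^{-1}$ is an eigenvalue of $T$. As $T$ is
compact, the right-hand side of \eqref{eq:BS} is meromorphic in $\CC$, and this
is the required continuation. At each pole $z$, the number $\lambda=(z-i)^{-1}$
is an eigenvalue of $T$. The multiplicity of the pole, i.e., the dimension of the
space spanned by the ranges of its singular Laurent coefficients, is at most the
algebraic multiplicity of $\lambda$. If $|z|<\rho$, then
$|\lambda|\geq(1+\rho)^{-1}=4\kappa$.

It is thus enough to bound the dimension $m$ of the sum of the generalised
eigenspaces of $T$ with $|\lambda|\geq4\kappa$. Choose an orthonormal basis
$e_1,\dots,e_m$ of this space in which $T$ is triangular. The diagonal entries
are eigenvalues, so by \eqref{eq:T}
\[
4\kappa\leq|\ang{Te_j,e_j}|
\leq|\ang{(I-\Pi)Te_j,e_j}|+|\ang{Te_j,\Pi e_j}|\leq2\kappa+\|\Pi e_j\|.
\]
Therefore $4\kappa^2m\leq\sum_j\|\Pi e_j\|^2\leq\tr\Pi=J\leq Ch^{-d}$, which
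proves Part (a). \qed

\section{The solution operator for real $z$ (proof of Part (b) of Theorems
\ref{thm:smooth} and \ref{thm:rough})}\label{sec:real}

Set $s:=0$ under the hypotheses of Theorem \ref{thm:smooth} and $s:=1$ under
those of Theorem \ref{thm:rough}. These hypotheses enter only through the next
lemma, which is proved at the end of the section.

\begin{lemma}[Control of $u$ by $\psi^{1/2}u$]\label{lem:control}
There is $C_0>0$ such that, for all $0<h\leq h_0$, $z\in[-\rho,\rho]$, and
$u\in\cD$,
\begin{equation}\label{eq:control}
\|u\|\leq C_0\big(h^{-1}\|(P-z\psi)u\|+h^{-s}\|\psi^{1/2}u\|\big).
\end{equation}
\end{lemma}

\begin{lemma}[Almost orthogonality]\label{lem:orth}
For $j=1,2$, let $z_j\in\RR$, $u_j\in\cD$, and $f_j:=(P-z_j\psi)u_j$. If
$\|u_j\|\|f_\ell\|\leq\eta$ for all $j,\ell\in\{1,2\}$, then
\[
|z_1-z_2|\,|\ang{\psi u_1,u_2}|\leq4\eta.
\]
\end{lemma}

\begin{proof}
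We have $\Phi(u_j,u_j)=\Im\ang{u_j,f_j}\leq\eta$. Since $\Phi$ is non-negative,
the Cauchy--Schwarz inequality gives $|\Phi(u_1,u_2)|\leq\eta$. The lemma now
follows from the identity
\[
(z_2-z_1)\ang{\psi u_1,u_2}=2i\Phi(u_1,u_2)-\ang{u_1,f_2}+\ang{f_1,u_2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Part (b)]
For $\Lambda>0$, consider the open set
$Z_\Lambda:=\{z\in(-\rho,\rho):\|\cR(z)\|>\Lambda\}$. We prove that
\begin{equation}\label{eq:weak}
|Z_\Lambda|\leq Ch^{-d-2s}\Lambda^{-1},
\end{equation}
with $C$ independent of $\Lambda$. Part (b) follows on taking $S_k=Z_\Lambda$
with $\Lambda=C\delta^{-1}k^{d+2s+N}$.

Put $L:=2C_0h^{-s}$. We may assume that $\Lambda\geq\max(2C_0h^{-1},L)$, since
otherwise \eqref{eq:weak} follows from $|Z_\Lambda|\leq2\rho$ and $d\geq1$.

For each $z\in Z_\Lambda$ there is $u\in\cD$ such that $\|u\|>\Lambda\|f\|$,
where $f:=(P-z\psi)u$. Let $v:=\psi^{1/2}u$. The first term on the right of
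\eqref{eq:control} is at most $\|u\|/2$, so $0<\|u\|\leq L\|v\|$. We normalise
$u$ so that $\|v\|=1$, and obtain
\begin{equation}\label{eq:quasimode}
\|u\|\leq L,\qquad\|f\|\leq L/\Lambda\leq1,\qquad\|\Pi v\|^2\geq1/2.
\end{equation}
The last inequality holds because $\|Pu\|\leq1+\rho$, so that
$\|(I-\Pi)v\|\leq1/4$ by \eqref{eq:proj}.

Let $\eta:=L^2/\Lambda$. Suppose that $z_1<\dots<z_m$ are points of $Z_\Lambda$
at least $4\eta$ apart, and let $v_1,\dots,v_m$ be the corresponding unit
vectors. Lemma \ref{lem:orth} gives $|\ang{v_j,v_\ell}|\leq|j-\ell|^{-1}$ for
$j\neq\ell$. The finite-rank self-adjoint operator
$Q:=\sum_j\ang{\cdot,v_j}v_j$ thus satisfies
\[
\tr Q^2=\sum_{j,\ell}|\ang{v_j,v_\ell}|^2\leq(1+\pi^2/3)m\leq5m.
\]
By \eqref{eq:quasimode} and the Cauchy--Schwarz inequality for matrices,
\begin{equation}\label{eq:count}
\frac m2\leq\sum_j\|\Pi v_j\|^2=\tr(\Pi Q)
\leq(\tr\Pi)^{1/2}(\tr Q^2)^{1/2}\leq(5Jm)^{1/2}.
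\end{equation}
Hence $m\leq20J$. When $m$ is as large as possible, every point of $Z_\Lambda$
lies within $4\eta$ of some $z_j$. Therefore $|Z_\Lambda|\leq160J\eta$, which
gives \eqref{eq:weak}.
\end{proof}

Only Lemma \ref{lem:control} is left to prove. In both cases we write
$f:=(P-z\psi)u$.

\begin{proof}[Proof of Lemma \ref{lem:control} in the setting of
Theorem \ref{thm:rough}]
Here $|V_z|\leq C\psi\leq C\psi^{1/2}$, so \eqref{eq:LS} and \eqref{eq:free} give
$\|u\|\leq Ch^{-1}(\|f\|+\|\psi^{1/2}u\|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:control} in the setting of
Theorem \ref{thm:smooth}]
If the lemma is false, there is a sequence of triples $(h,z,u)$, whose index we
suppress, along which
\[
\|u\|=1,\qquad h^{-1}\|f\|\to0,\qquad\|\psi^{1/2}u\|\to0,
\qquad z\to z_*\in[-\rho,\rho].
\]
Since $\|\cR(z)\|\to\infty$ and $\cR(z)$ is continuous in $(h,z)$, necessarily
$h\to0$.

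\emph{Step 1: the defect measure.} Take $\varphi\in\Cc(B)$ equal to one on the
supports of $n-1$ and $\psi$. The function $(1-\varphi)u$ is outgoing, and so
\begin{equation}\label{eq:split}
u=\varphi u+Gg,\qquad g:=P_0(1-\varphi)u=(1-\varphi)f-[P_0,\varphi]u.
\end{equation}
By \eqref{eq:comm}, $\|g\|=O(h)$, and then $\ang{x}^{-1}u$ is bounded in
$L^2(\RR^d)$ by \eqref{eq:free}. Theorem \ref{thm:defect}, with
$n_*=n+z_*\psi$, gives a defect measure $\mu$ along a subsequence. By
Part (i) of that theorem, $\mu\neq0$ and $\int\psi\,d\mu=0$. Thus $\psi=0$ on
$\supp\mu$.

\emph{Step 2: $\mu$ vanishes on the incoming set
$\Gamma:=\{|x|>R,\ x\cdot\xi<0\}$.} Let $a\in\Cc(\Gamma)$. The kernel of
$\Op_h(a)e^{-itP_0/h}$ is
\[
(2\pi h)^{-d}e^{it/h}\int e^{i((x-y)\cdot\xi-t|\xi|^2)/h}a(x,\xi)\,d\xi.
\]
Let $t\geq0$ and $y\in B$. On $\supp a$ we have
$|x-2t\xi|^2\geq|x|^2+4t^2|\xi|^2$, so the $\xi$-gradient of the phase satisfies
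$|x-y-2t\xi|\geq c(1+t)$. All $\xi$-derivatives of the phase are $O(1+t)$ there.
Integration by parts shows that the kernel is $O(h^M(1+t)^{-M})$ for every $M$,
and it vanishes for $x$ outside a fixed compact set. Since
\[
Gg=\lim_{\varepsilon\downarrow0}\frac ih\int_0^\infty
e^{-\varepsilon t/h}e^{-itP_0/h}g\,dt,
\]
we find that $\Op_h(a)Gg=O(h^\infty)$. The case $t=0$ gives
$\Op_h(a)\varphi u=O(h^\infty)$. By \eqref{eq:split}, $\int a\,d\mu=0$.

\emph{Step 3: propagation.} By Theorem \ref{thm:defect}(ii), $\supp\mu$ contains
a complete null bicharacteristic for $n+z_*\psi$. Along it $\psi=0$ by Step 1,
and hence also $\nabla\psi=0$, because $\psi\geq0$. It is therefore a solution of
\eqref{eq:flow} that never meets $\{\psi>0\}$. By geometric control,
$|x(t)|\to\infty$ as $t\to-\infty$. Outside $B$ the motion is free, with
$\frac{d}{dt}(x\cdot\xi)=2$, so the curve lies in $\Gamma$ for large negative
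$t$. This contradicts Step 2.
\end{proof}

\appendix

\section{Recap of results about defect measures}\label{app:defect}

For $a\in\Cc(T^*\RR^d)$, let $\Op_h(a)$ be the operator with kernel
$(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}a(x,\xi)\,d\xi$.

\begin{theorem}[Existence, support, and invariance]\label{thm:defect}
Let $h_j\to0$, and let $n_j\to n_*$ in $C^\infty(\RR^d;\RR)$, with $n_j=1$
outside a fixed ball. Put $P_j:=-h_j^2\Delta-n_j$. Suppose that
$\ang{x}^{-1}u_j$ is bounded in $L^2(\RR^d)$ and that
$\|P_ju_j\|_{L^2(\RR^d)}=o(h_j)$. Then there is a non-negative Radon measure
$\mu$ on $T^*\RR^d$ such that, along a subsequence,
\[
\ang{\Op_{h_j}(a)u_j,u_j}_{L^2(\RR^d)}\to\int a\,d\mu
\quad\text{for all }a\in\Cc(T^*\RR^d),
\]
and the following hold.

(i) $\int\phi|u_j|^2\,dx\to\int\phi(x)\,d\mu$ for all $\phi\in\Cc(\RR^d)$.

(ii) The measure $\mu$ is supported in $\{|\xi|^2=n_*(x)\}$ and is invariant
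under the flow $\dot x=2\xi$, $\dot\xi=\nabla n_*(x)$.
\end{theorem}

\begin{proof}[References for the proof]
See \cite[Theorems 5.2--5.4]{Zw} or \cite[Theorems E.42--E.44]{DZ}; note that, on
$\ang{x}L^2$, $\Op_h(a)$ differs from a compactly supported operator by
$O(h^\infty)$. These references take $n_j=n_*$ and obtain (ii) by passing to the
limit in
\[
\ang{\Op_{h_j}(a)P_ju_j,u_j}_{L^2(\RR^d)}=o(1),\qquad
h_j^{-1}\ang{[P_j,\Op_{h_j}(a)]u_j,u_j}_{L^2(\RR^d)}=o(1).
\]
The same proof applies here, since replacing $n_j$ by $n_*$ changes each
left-hand side by $o(1)$. Part (i) holds because $h_j\nabla u_j$ is bounded in
$L^2_{\rm loc}$, so that no mass escapes to $|\xi|=\infty$.
\end{proof}

\section{The sign condition cannot be dropped}\label{app:sign}

We give two examples, one for each theorem, that satisfy all the hypotheses of
\cite{SWZ} except $\psi\geq0$. Let $d=2$ and $k\in\mathbb N$. The
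harmonic-oscillator eigenfunction
\[
w(x):=(x_1+ix_2)^{k-1}e^{-k|x|^2/2}\quad\text{satisfies}\quad
(-h^2\Delta+|x|^2-2)w=0.
\]
Outside any neighbourhood of the unit circle, its $H^1$ norm is exponentially
small relative to $\|w\|_{L^2(\RR^2)}$. Let $U:=\{3/4<|x|<5/4\}$.

\emph{Penetrable obstacle.} Take $\obst=B(0,1/2)$, any $n_i>0$, and
$\psi=(1-|x|^2)1_{B(0,5/4)}$, so that $\psi\geq3/4$ on $\obst$. Put $z_*:=1$ and
$w_z(x):=w(z^{1/4}x)$. Then $(P-z\psi)w_z=-(1-\sqrt z)^2w_z$ in $U$.

\emph{Smooth $n$.} Take $n=2-|x|^2$ on $U$, extended smoothly so as to be
positive and equal to one outside a ball, and take $\psi=\partial_{x_1}n$. Put
$z_*:=0$ and $w_z(x):=w(x_1+z,x_2)$. Then $(P-z\psi)w_z=-z^2w_z$ in $U$.

In this example, $\{\psi\geq c\}$ geometrically controls the backward-trapped
null bicharacteristics for some $c>0$. Otherwise, since such curves stay in $B$
for all large negative times, translating in time and letting $c\to0$ would give
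a solution of \eqref{eq:flow} that is bounded on $\RR$ and has
$\ddot x_1=2\psi\leq0$. Then $x_1$ would be constant, and $|\dot x_2|=2\sqrt n$
would make $x_2$ unbounded.

In both examples, take $\theta\in\Cc(U)$ equal to one near the unit circle, and
$\chi=1$ on $U$. The function $\theta w_z$ has compact support and so is
outgoing. Hence, for $z$ near $z_*$,
\[
\|\chi\cR(z)\chi\|\geq c\big(|z-z_*|^2+e^{-ck}\big)^{-1}.
\]
Let $\rho>z_*$ and $N>0$. A set of measure at most $k^{-N}$ omits some $z$ with
$|z-z_*|\leq k^{-N}$, and at this point the norm is at least $ck^{2N}$ for large
$k$. Thus, for any $M\geq0$, a bound of the form $Ck^{M+N}$ in Part (b) fails as
soon as $N>M$.

\end{document}
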